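# Real Separation of Variables for Integrable Equations of Focusing Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We separate variables on the real orbits of the loop algebra of $\mathfrak{su}(2)$, for any number of gaps and for all brackets of the standard Lie–Poisson pencil at once. The new variables are real canonical coordinates. Unlike the usual spectral divisor, they need no reality condition other than invariance under complex conjugation. This covers the focusing nonlinear Schrödinger, Heisenberg magnetic, focusing MKdV and sin-Gordon equations. One version of the variables is one-to-one, and another is rational and has $2^n$ sheets on an $n$-dimensional Liouville torus. For the nonlinear Schrödinger orbits we show that the number $2^n$ is optimal and that no real birational separation exists.

## Introduction

We begin by recalling what is known.

On a complex orbit of the loop algebra of $\mathfrak{sl}(2,\mathbb C)$, the zeros of a nilpotent component of the Lax matrix and the corresponding eigenvalues are separation variables [2, 3, 4]. Bernatska and Holod [1] obtained these variables by a single scheme for two dual pairs of equations: MKdV and sin-Gordon, and nonlinear Schrödinger (NLS) and Heisenberg magnetic. The two members of a pair share their variables.

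The focusing forms of these equations live on orbits of the compact real form $\mathfrak{su}(2)$. There the variables of [1] are not coordinates. On a real orbit of dimension $2n$ they are $2n$ complex numbers, tied by $2n$ real relations.

This *reality problem* was studied by Cherednik [5], Dubrovin and Novikov [6], and Ercolani and Forest [7], who located the real tori in the Jacobian. Grinevich and Novikov [8] described the admissible sin-Gordon divisors through auxiliary real polynomials subject to inequalities. A recent treatment by $\wp$-functions is given in [9]. These works describe the real tori, but they do not give real canonical coordinates in which the system separates. Babelon and Douçot [10] solved the reality conditions of the Dicke–Jaynes–Cummings–Gaudin model for one spin and on level sets with a rational spectral curve, and stated the generic case as an open problem. The difficulty already appears for the Lagrange top [11].

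We replace the usual divisor by one that is real from the start. Theorems 1 and 2 give one-to-one real separation variables, with an explicit inverse, for all four equations. Theorem 3 gives real separation variables that are rational functions. Theorem 4 shows that the two properties cannot be combined over $\mathbb R$ in a birational map, and that Theorem 3 has the least possible number of sheets. Theorem 4 concerns the homogeneous grading with fixed leading coefficient. Algebras of higher rank are not considered.

Two known ideas are used. Kuznetsov and Sklyanin [12] observed that the parameters of a composition of Bäcklund transformations can serve as separation variables; see also [13]. Proposition 2 is a form of their spectrality property. Proposition 1 is a polynomial version of Venkov's quaternionic treatment [14] of Gauss's theory of three squares [15], and the doubling in Theorem 3 corresponds to Gauss's passage to the orthogonal lattice. A related count of sums of three squares by two-torsion points appears in [16]. To our knowledge, the real canonical coordinates and the bound on the number of sheets are new.

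Section 1 describes the phase spaces, and Section 2 the scheme. Section 3 treats the NLS equation and the Heisenberg chain, and Section 4 the MKdV and sin-Gordon equations. Sections 5 and 6 deal with rational variables.

## 1. Real phase spaces as orbits in $\mathfrak{su}(2)\otimes\mathcal P(z,z^{-1})$

Identify $\mathfrak{su}(2)$ with the pure quaternions, with basis $e_1,e_2,e_3$. Write $q^*$ for the conjugate of $q\in\mathbb H$, and put $|q|^2=qq^*$ and $\langle p,q\rangle=\operatorname{Re}(pq^*)$. These operations extend to $\mathbb H[z]$, with $z$ central. They also extend complex-linearly to $\mathbb H\otimes\mathbb C=\mathrm{Mat}_2(\mathbb C)$, where $|q|^2=\det q$. A bar denotes complex conjugation.

Fix $n\ge1$ and put $m=\lfloor n/2\rfloor$. A Lax matrix is a pure polynomial
$$L(z)=\sum_{a=1}^3L^a(z)e_a=\sum_{j=0}^n\mu_jz^j,\qquad \mu_n=\rho\nu,\quad \rho>0,\quad |\nu|=1 .$$
Its spectral curve is
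$$\Gamma:\quad w^2+P(z)=0,\qquad P=|L|^2=-L^2 .$$
We call $L$ *primitive* if $L^1,L^2,L^3$ have no common complex zero. Then $P>0$ on $\mathbb R$. If $P$ has simple zeros, then $L$ is primitive.

Every nonzero real polynomial $\varphi=\sum\varphi_jz^j$ of degree at most $n+1$ defines a Lie–Poisson bracket
$$\{L^a(x),L^b(y)\}=\varepsilon_{abc}\,\frac{\varphi(x)L^c(y)-\varphi(y)L^c(x)}{x-y}. \tag{1.1}$$
It depends linearly on $\varphi$, and it gives
$$\{L(x),P(y)\}=\varphi(y)\,\frac{[L(y),L(x)]}{y-x}. \tag{1.2}$$

An orbit $\mathcal O$ is defined by
$$P=P_c+\varphi h,\qquad h=h_0+h_1z+\dots+h_{n-1}z^{n-1},$$
with $P_c$ fixed. If $\deg\varphi\le n$, then $\mu_n$ is a Casimir function and we also fix $\mu_n=\rho e_3$. We consider the generic orbits: $P_c$ is prime to $\varphi$, and $P$ has simple zeros at some point of $\mathcal O$. Such an orbit is a symplectic leaf, of dimension $2n$ if $\deg\varphi\le n$ and $2n+2$ if $\deg\varphi=n+1$. Our sign convention is that the Liouville form $p\,dx$ corresponds to $\{x,p\}=1$.

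The Hamiltonians $h_j$ generate commuting flows
$$\dot L(z)=\{L(z),h(y)\}=\frac{[L(y),L(z)]}{y-z}, \tag{1.3}$$
which do not depend on $\varphi$ and preserve $P$ and $\mu_n$.

Let $I$ be the coefficient of $z^{-1}$ in the expansion of $\sqrt P/\varphi$ at infinity, where $\sqrt P\sim\rho z^n$. By (1.2),
$$\{L,I\}=\nu\times L, \tag{1.4}$$
so $I$ generates the rotation about $\nu$. If $\deg\varphi\le n$, then $I=\mathrm{const}+h_{n-1}/(2\rho)$ on $\mathcal O$. If $\deg\varphi=n+1$, then $I=\rho/\varphi_{n+1}$. In the latter case we also use
$$J=\mu_n^3-\rho,\qquad \psi=\arg(\mu_n^1+i\mu_n^2),$$
and $J$ is the additional integral.

Up to constant factors in the brackets, the $\mathfrak{su}(2)$ forms of the orbits of [1] are the following.

| Equation | $n$ | $\varphi$ | Reduction |
|---|---|---|---|
| NLS | $N+1$ | $1$ | none |
| Heisenberg | $N+1$ | $z^{n+1}$ | none |
| MKdV | $2N+2$ | $1$ | $L^1$ odd; $L^2,L^3$ even |
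| sin-Gordon | $2N+2$ | $z^{n}$ | $L^1$ odd; $L^2,L^3$ even |

Polynomials $\varphi$ with $n$ or $n+1$ simple real zeros give the Gaudin magnets. Those with $n-1$ simple real zeros give the model of [10].

**Definition.** Points $(z_k,w_k)$ of the spectral curve are *real separation variables* if

(i) they are quasi-canonically conjugate;

(ii) together with at most two angles, whose momenta are integrals, they are local coordinates on the orbit;

(iii) at each point of the real orbit, the set $\{(z_k,w_k)\}$ is invariant under complex conjugation.

The variables of [1] do not have property (iii).

## 2. The scheme of real separation

Let $L_0$ be primitive, with leading coefficient $\mu_n^0$, and let $|L|^2=|L_0|^2=P$. Consider the $\mathbb R[z]$-module
$$M(L,L_0)=\{g\in\mathbb H[z]:\ Lg=gL_0\},$$
and let $d(L,L_0)$ be the least degree of its nonzero elements.

A *pair of order $d$* consists of real polynomials $B,W$ such that
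$$B\text{ is monic of degree }2d,\qquad \deg W<2d,\qquad B\mid W^2+P .$$
Since $P>0$, the polynomial $B$ has no real zeros.

**Proposition 1.**

(a) *We have $d=d(L,L_0)\le m$. An element $g\in M(L,L_0)$ of degree $d$ is determined by its leading coefficient $u$, which we normalize by $|u|=1$. If $2d<n$, then $u$ is unique up to sign. If $2d=n$, then $u$ can be any unit quaternion with $u\mu_n^0u^{-1}=\mu_n$. There is a unique pair $(B,W)$ of order $d$ such that*
$$B=|g|^2,\qquad g\,(L_0-W)\equiv0 \pmod B. \tag{2.1}$$

(b) *Conversely, let $(B,W)$ be a pair of order $d\le m$. There is a unique monic $q\in\mathbb H[z]$ of degree $d$ with $q(L_0-W)\equiv0\pmod B$. It is the greatest common right divisor of $B$ and $L_0+W$, and $|q|^2=B$. For every unit quaternion $u$,*
$$L=(uq)\,L_0\,(uq)^{-1} \tag{2.2}$$
*is a polynomial, and $uq$ has the least degree in $M(L,L_0)$.*

*Proof.* (a) The elements $L$ and $L_0$ are conjugate in the skew field $\mathbb H(z)$, and the centralizer of $L_0$ is $\mathbb R(z)+\mathbb R(z)L_0$. Hence $M=M(L,L_0)$ is a saturated submodule of rank 2 in $\mathbb H[z]=\mathbb R[z]^4$.

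Choose a reduced basis $q_1,q_2$ of $M$, that is, a basis whose leading coefficients are linearly independent over $\mathbb R$. Let its degrees be $d_1\le d_2$. Then $d=d_1$, and any element of least degree can serve as $q_1$.

The product $q_2^*q_1$ commutes with $L_0$. Therefore
$$q_2^*q_1=W_1+fL_0,\qquad q_1q_2^*=W_1+fL,$$
where $W_1\in\mathbb R[z]$, and $f$ is a polynomial because $L_0$ is primitive.

Write $q_1=a+x$ and $q_2=b+y$, with $x,y$ pure. The pure parts of the two products are $bx-ay\pm x\times y$. So their six components span the same space as the $2\times2$ minors of $(q_1,q_2)$. These minors are coprime, since $M$ is saturated. Thus $f$ is a nonzero constant, and we rescale $q_2$ so that $f=1$. Comparing degrees gives
$$d_1+d_2=n. \tag{2.3}$$
This proves $d\le m$. It also proves the assertions on $u$: when $d_1=d_2$, the leading coefficients fill the plane $\{u:\mu_nu=u\mu_n^0\}$.

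Take $g=q_1$. From $g^*q_2=W_1-L_0$ we get
$$g(L_0-W_1)=-Bq_2,\qquad W_1^2+P=B|q_2|^2 .$$
So the remainder $W$ of $W_1$ modulo $B$ satisfies (2.1). It is unique because the components of $g$ are coprime.

(b) The ring $\mathbb H[z]$ is Euclidean, so
$$\mathbb H[z]B+\mathbb H[z](L_0+W)=\mathbb H[z]q$$
for a monic $q$. Write
$$B=aq,\qquad L_0+W=bq,\qquad q=xB+y(L_0+W)$$
with $a,b,x,y\in\mathbb H[z]$. The last formula shows that $q(L_0-W)\equiv0$ and $|q|^2\equiv0$ modulo $B$.

Put $|q|^2=fB$. Multiplying $B=aq$ by $q^*$ gives $q^*=fa$. Hence the real polynomial $f$ divides $q$, then $L_0+W$, and then $L_0$. So $f=1$ and $\deg q=d$.

The ideal is stable under right multiplication by $L_0$. Therefore $qL_0=Lq$ for a polynomial $L$, which is pure and has $|L|^2=P$.

The element $b^*$ also lies in $M(L,L_0)$. The pure part of $bq$ is $L_0$, so the minors of $(q,b^*)$ are coprime and $q,b^*$ form a basis. Their degrees are $d$ and $n-d$. Their leading coefficients are $1$ and $-\mu_n^0$, so the basis is reduced and $d(L,L_0)=d$. Conjugating $L$ by $u$ multiplies the module by $u$ on the left.

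Finally, suppose $r$ is monic of degree $d$ and $r(L_0-W)\equiv0$. Then $(L_0+W)r^*\equiv0$, and so $qr^*\equiv0\pmod B$. Since $qr^*$ is monic of degree $2d$, it equals $B=qq^*$. Hence $r=q$. ∎

The constructions (a) and (b) are inverse to each other. For fixed $d$ and $u$, each consists in solving linear systems that have unique solutions, so both are rational and smooth in their data.

At a zero $z_k$ of $B$ put $w_k=W(z_k)$. Then $(z_k,w_k)\in\Gamma$ and
$$L(z_k)g(z_k)=g(z_k)L_0(z_k)=w_k\,g(z_k),\qquad g(z_k)\neq0. \tag{2.4}$$

**Proposition 2.** *Let $\varphi$ have $n+1$ simple real zeros. Let $L,L_0\in\mathcal O$ and $g$ be as in Proposition 1(a), depending smoothly on parameters, and suppose that the zeros of $B$ are simple. Denote by $\omega(L)$ and $\omega(L_0)$ the pull-backs of the symplectic form of $\mathcal O$ to the parameter space. Then*
$$\omega(L)-\omega(L_0)=d\Big(\sum_k\frac{w_k\,dz_k}{\varphi(z_k)}+\frac{2}{\varphi_{n+1}}\langle\mu_n^0,u^{-1}du\rangle\Big). \tag{2.5}$$

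*Proof.* Let $a_0,\dots,a_n$ be the zeros of $\varphi$. By (1.1), the vectors $S_j=L(a_j)/\varphi'(a_j)$ commute with one another, and each satisfies $\{S^a,S^b\}=\varepsilon_{abc}S^c$. So $\mathcal O$ is a product of spheres.

If $S=\gamma S_0\gamma^{-1}$ on one sphere, then
$$\omega(S)-\omega(S_0)=2\,d\langle S_0,\gamma^{-1}d\gamma\rangle .$$
For constant $S_0$ this is the Kirillov–Kostant formula. The general case follows by writing $S_0$ locally as a conjugate of a constant. Consequently
$$\omega(L)-\omega(L_0)=2\,d\sum_j\operatorname*{res}_{z=a_j}\frac{F(z)}{\varphi(z)},\qquad F=\langle L_0,g^{-1}dg\rangle=-\frac{\operatorname{Re}(L_0\,g^*dg)}{B}.$$
Here $\operatorname{Re}$ is half the trace, and $d$ acts on the parameters only.

The remaining finite poles of $F/\varphi$ are the points $z_k$. At $z_k$, formula (2.4) gives $L_0g^*=-w_kg^*$. The numerator of $F$ there is therefore
$$w_k\operatorname{Re}(g^*dg)=\tfrac12w_k\,(dB)(z_k)=-\tfrac12w_kB'(z_k)\,dz_k .$$
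So the residue at $z_k$ is $-w_k\,dz_k/(2\varphi(z_k))$. The sum of all finite residues equals the coefficient of $z^{-1}$ at infinity, which is $\langle\mu_n^0,u^{-1}du\rangle/\varphi_{n+1}$. This gives (2.5). ∎

It remains to choose $L_0$. Let $P>0$ on $\mathbb R$, and let $E_1,\dots,E_n$ be its zeros in the upper half-plane, with multiplicities. Define real polynomials $a,b$ and a Lax matrix $L_P$ by
$$a(z)+ib(z)=\rho\prod_{j=1}^n(z-E_j),\qquad L_P=b\,e_1+a\,e_3 .$$
Then $|L_P|^2=P$, and the leading coefficient of $L_P$ is $\rho e_3$. The matrix $L_P$ is primitive, because $a+ib$ and $a-ib$ have no common zero. It depends real-analytically on $P$.

Put
$$T_P=\{L:\ |L|^2=P,\ \mu_n=\rho e_3\}.$$
We call $T_P$ *regular* if $P$ has simple zeros. Proposition 1 with $L_0=L_P$ parametrizes all of $T_P$, for every $P>0$. Its points correspond bijectively to the pairs of order $d\le m$, supplemented when $2d<n$ by a point $\pm u$ of the circle $u=\exp(\theta e_3/2)$, $\theta\in\mathbb R/2\pi\mathbb Z$.

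**Proposition 3.** *A regular $T_P$ is an $n$-dimensional torus $\mathbb R^n/\Lambda$, on which the flows (1.3) act by translations. The points where $d(L,L_P)=m$ and $B$ has simple zeros form a dense open subset.*

*Proof.* The module $M(L,-L)$ consists of the pure polynomials orthogonal to $L$. By (2.3), those of degree less than $n$ form a space of dimension $(n-d_1)+(n-d_2)=n$. So the differential $\delta L\mapsto2\langle L,\delta L\rangle$ has rank $2n$ on the $3n$-dimensional space $\deg\delta L<n$. Thus $T_P$ is a compact regular level set of dimension $n$ in an orbit with $\varphi=1$.

Since $P$ has simple zeros, $B$ determines $W$ up to finitely many choices. Hence the points with $d<m$ form a set of dimension at most $2m-1<n$. The points with $d=m$ where $B$ has a multiple zero also form a set of dimension less than $n$. This proves density, and openness is clear.

The part of $\Gamma$ over the upper half-plane contains branch points, so it is connected. The configurations of $m$ of its points with distinct $z_k$ therefore form a connected set. Hence $T_P$ is connected, and the Liouville–Arnold theorem applies. ∎

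## 3. Real separation of variables for the NLS equation and the Heisenberg chain

For $\nu\ne-e_3$ put
$$v=\frac{1-\nu e_3}{|1-\nu e_3|}.$$
Then $ve_3v^{-1}=\nu$, and in spherical coordinates one finds
$$2\rho\,\langle e_3,v^{-1}dv\rangle=J\,d\psi. \tag{3.1}$$
If $\deg\varphi\le n$, then $v=1$ on $\mathcal O$.

Let $U$ be the open set of Lax matrices with $P>0$ on $\mathbb R$, $\nu\neq-e_3$ and $d(L,L_P)=m$. For $L\in U$ take the element $g\in M(L,L_P)$ of degree $m$ with leading coefficient
$$u=v\quad(n\text{ even}),\qquad u=v\exp(\theta e_3/2)\quad(n\text{ odd}). \tag{3.2}$$
For odd $n$ this defines an angle $\theta$ modulo $2\pi$.

Below, terms with $\theta$ occur only for odd $n$, and terms with $\psi$ only for $\deg\varphi=n+1$.

**Theorem 1.** *Define $(z_k,w_k)$, $k=1,\dots,2m$, on $U\cap\mathcal O$ by*
$$\det g(z_k)=0,\qquad L(z_k)g(z_k)=w_k\,g(z_k).$$
*Where the $z_k$ are distinct, these are real separation variables with the following properties.*

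(1) *They lie on $\Gamma$ and can be numbered so that $\operatorname{Im}z_k>0$ and $(z_{m+k},w_{m+k})=(\bar z_k,\bar w_k)$ for $k\le m$. Fix $P$ and $\nu$. Every set of $m$ points of $\Gamma$ with distinct $z_k$ in the upper half-plane, together with any $\theta$, comes from exactly one point of $U$. This point is given by (2.2) with $L_0=L_P$. Such points are dense in every regular torus.*

(2) *For every bracket (1.1),*
$$\{z_k,z_l\}=0,\qquad\{z_k,w_l\}=\varphi(z_k)\delta_{kl},\qquad\{w_k,w_l\}=0. \tag{3.3}$$
*Moreover $\{\theta,I\}=1$ and $\{\psi,J\}=\varphi_{n+1}$. These two pairs commute with each other and with all $z_k,w_k$.*

(3) *Where $\varphi(z_k)\ne0$ and $\psi$ is defined, the Liouville 1-form is*
$$\Omega=2\operatorname{Re}\sum_{k=1}^m\frac{w_k\,dz_k}{\varphi(z_k)}+I\,d\theta+\frac{J\,d\psi}{\varphi_{n+1}}. \tag{3.4}$$

*Proof.* (1) Conjugation by $v$ reduces the claim to $\nu=e_3$. Pairs $(B,W)$ of order $m$ with simple zeros correspond, by interpolation, to the sets of points described. Now apply Propositions 1 and 3.

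(2) First let $\varphi$ have $n+1$ simple real zeros. The map $L\mapsto L_P$ preserves $P$, so it maps the orbit to itself. It sends each spin $S_j$ into the great circle in the plane of $e_1,e_3$. Therefore $\omega(L_P)=0$. By (3.1) and (3.2),
$$2\langle\rho e_3,u^{-1}du\rangle=\rho\,d\theta+J\,d\psi .$$
Proposition 2 now gives $\omega=d\Omega$, with $\Omega$ as in (3.4).

This expression involves $2n+2$ functions, and $\omega$ is nondegenerate on a manifold of dimension $2n+2$. So these functions are Darboux coordinates. We obtain (3.3) and
$$\{\theta,\rho\}=\{\psi,J\}=\varphi_{n+1},$$
and the remaining brackets between these coordinates vanish. The identities that do not involve $\psi$ extend to $\nu=e_3$ by continuity.

The functions $z_k,w_k,\theta,\rho,\psi,J$ are defined on open subsets of the space of all Lax matrices and do not depend on $\varphi$. Both sides of each identity are linear in $\varphi$. The polynomials with $n+1$ simple real zeros form an open set, so the identities hold for every $\varphi$.

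It remains to treat $I$ for odd $n$. By (1.4), its flow fixes $L_P$ and replaces $g$ by $\exp(t\nu/2)g$. This preserves $B,W$ and $\mu_n$, and shifts $\theta$ by $t$.

(3) By (2), the functions $z_k$, $w_k/\varphi(z_k)$ and the additional pairs have canonical brackets. Their number equals $\dim\mathcal O$. Hence $\omega=d\Omega$.

On a Liouville torus, $I$ and $J$ are constant and $w_k^2=-P(z_k)$. So the sum in (3.4) becomes a sum of meromorphic differentials on $\Gamma$. ∎

The real and imaginary parts of $z_k$ and $w_k/\varphi(z_k)$, $k\le m$, are thus real Darboux coordinates, up to factors $\pm2$. The Hamilton–Jacobi equations have the real complete integral
$$S=2\operatorname{Re}\sum_{k=1}^m\int^{z_k}\frac{\sqrt{-P(z)}}{\varphi(z)}\,dz+I\theta+\frac{J\psi}{\varphi_{n+1}} .$$

**Remark 1.** For the NLS equation, $\varphi=1$. The coefficients of $B$ and $W$, together with $I$ for odd $n$, determine $h$ through the condition $B\mid W^2+P_c+h$. These data and $\theta$ are global coordinates on $U\cap\mathcal O$. Their only restriction is the open condition $P>0$ on $\mathbb R$. The chart also meets the singular level sets on which $P$ has multiple nonreal zeros.

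**Remark 2.** Formula (2.2) expresses $L$, and hence the variables of [1] and [10], through free parameters. It therefore gives a parametric solution of the reality conditions of [10] on every level set with $P>0$, for any number of spins.

## 4. Real separation of variables for the MKdV and sin-Gordon equations

Take the matrix $\widehat\mu(\lambda)$ of [1, Section 1] in its $\mathfrak{su}(2)$ form. Put $\lambda=z^2$, conjugate by $\operatorname{diag}(z^{1/2},z^{-1/2})$, and multiply by $z$. The result is an $\mathfrak{su}(2)$-valued polynomial of degree $n=2m=2N+2$, with odd diagonal part and even off-diagonal part. After a constant rotation, it is a fixed point of the involution
$$(\Theta L)(z)=-e_1L(-z)e_1^{-1}$$
and has leading coefficient $\rho e_3$.

Let $\varphi(z)=\widehat\varphi(z^2)$ be even, of degree at most $n$, and let $P_c$ be even. Then $\Theta$ preserves $\mathcal O$ and the bracket (1.1). Its fixed set $\mathcal O^\Theta$ is a symplectic submanifold of dimension $2m$, on which the surviving coefficients of $L$ still have the brackets (1.1). It is the MKdV orbit for $\widehat\varphi=1$, and the sin-Gordon orbit for $\widehat\varphi=\lambda^{N+1}$. On it $P(z)=\widehat P(z^2)$.

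**Theorem 2.** *On $U\cap\mathcal O^\Theta$ the variables of Theorem 1 come in pairs $\pm(z_k,w_k)$. Choose one point from each pair and put*
$$\lambda_k=z_k^2,\qquad y_k=z_kw_k,\qquad k=1,\dots,N+1 .$$
*Where the $\lambda_k$ are distinct, these are real separation variables with the following properties.*

(1) *They lie on the curve $y^2+\lambda\widehat P(\lambda)=0$. For fixed $P>0$, every conjugation-invariant set of $N+1$ points of this curve with distinct nonzero $\lambda_k$ comes from exactly one point of $U\cap\mathcal O^\Theta$. Such points are dense in every component of every regular level set.*

(2) *Their brackets are*
$$\{\lambda_k,\lambda_l\}=0,\qquad\{\lambda_k,y_l\}=\lambda_k\widehat\varphi(\lambda_k)\delta_{kl},\qquad\{y_k,y_l\}=0 .$$

(3) *Where $\widehat\varphi(\lambda_k)\neq0$, the Liouville 1-form is*
$$\Omega=\sum_{k=1}^{N+1}\frac{y_k\,d\lambda_k}{\lambda_k\widehat\varphi(\lambda_k)} .$$

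*Proof.* (1) For even $P$, the set $\{E_j\}$ is invariant under $E\mapsto-\bar E$. So $a$ is even, $b$ is odd, and $\Theta L_P=L_P$.

If $g\in M(L,L_P)$ has degree $d$, then
$$\tilde g(z)=(-1)^de_1g(-z)e_1^{-1}$$
lies in $M(\Theta L,L_P)$. By (2.1), the pair attached to $\tilde g$ is $(B(-z),-W(-z))$. If $g$ is monic, so is $\tilde g$. By Proposition 1, a point of $U\cap T_P$ is therefore fixed by $\Theta$ exactly when $B$ is even and $W$ is odd. Such pairs with simple zeros correspond, by interpolation, to the sets described in (1).

Now let $P$ have simple zeros. Averaging over $\Theta$ shows that the differential of $P$ maps the $3m$-dimensional space of $\Theta$-invariant variations onto the even polynomials of degree less than $2n$. Hence the level set $T_P^\Theta$ is a manifold of dimension $m$.

At a point of $T_P^\Theta$ with $d<m$, Proposition 1(a) gives $\tilde g=\pm g$. So $B$ is even and $u\in\{\pm1,\pm e_3\}$. Such points form a set of dimension less than $m$. The same is true of the points where two $\lambda_k$ coincide. This proves density.

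(2), (3) Restrict (3.4) to $\mathcal O^\Theta$. The two points $\pm(z_k,w_k)$ contribute
$$\frac{2w_k\,dz_k}{\varphi(z_k)}=\frac{y_k\,d\lambda_k}{\lambda_k\widehat\varphi(\lambda_k)} .$$
This gives (3), and (2) follows. ∎

These brackets have the same form as in [1, Theorems 1 and 2]. The same variables again serve both equations of the dual pair, but now they are coordinates on the real orbits.

## 5. Rational separation variables

The matrix $L_P$ depends on the zeros of $P$. To avoid them, take $L_0=-L$ with $L$ primitive. Then $M(L,-L)$ consists of the pure polynomials $s$ with
$$s^1L^1+s^2L^2+s^3L^3=0. \tag{5.1}$$
Suppose that $\nu\ne-e_3$ and that the least degree of a solution is $m$. Normalize the solution $s$ of degree $m$ by requiring its leading coefficient to be
$$u=re_2r^{-1},\qquad r=v\quad(n\text{ even}),\qquad r=v\exp(\chi e_3/2)\quad(n\text{ odd}).$$
For odd $n$ this defines $\chi$ modulo $\pi$, and we put $\theta=2\chi$.

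By Cramer's rule, the associated $B$, $W$, $\cos\theta$ and $\sin\theta$ are real rational functions of $\rho$ and the coefficients of $L$. Recall that $\rho$ is constant if $\deg\varphi\le n$.

**Proposition 4.** *If $L$ and $L_0$ move along the same flow (1.3), the data $d,B,W,u$ of Proposition 1 remain constant.*

*Proof.* Take $y$ real, and put $A=L(y)$, $A_0=L_0(y)$ and $E=Lg-gL_0$. Let $g$ evolve by the linear equation on polynomials
$$\dot g=\frac{Ag-gA_0-E(y)}{y-z}.$$
The numerator vanishes at $z=y$, so $\deg\dot g<\deg g$. A direct calculation gives
$$\dot E=\frac{AE-EA_0-LE(y)+E(y)L_0}{y-z}.$$
This equation is linear and homogeneous, so $E=0$ persists. The evolution therefore identifies the modules $M(L,L_0)$ at different times, preserving degrees and leading coefficients.

Since $A$ and $A_0$ are pure, $|g|^2$ is constant. For fixed $W$, the polynomial $R=g(L_0-W)$ satisfies
$$(y-z)\dot R=AR-RA_0 .$$
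As $y-z$ is invertible modulo $B$, the congruence $R\equiv0\pmod B$ persists. The flows with real $y$ span all the flows. ∎

We now take $L_P$ as the origin of a regular torus $T_P=\mathbb R^n/\Lambda$.

**Theorem 3.** *The formulas*
$$\langle s(z_k),s(z_k)\rangle=0,\qquad L(z_k)\times s(z_k)=w_k\,s(z_k),\qquad k=1,\dots,2m,$$
*define real separation variables with the following properties.*

(1) *Their values at a point $t\in T_P$, including $\theta$, are the values of the variables of Theorem 1 at the point $2t$. Hence they are defined and distinct on a dense open subset of $T_P$, and each set of values in Theorem 1(1) is taken exactly $2^n$ times.*

(2) *Their brackets are those of Theorem 1(2), except that*
$$\{z_k,w_l\}=2\varphi(z_k)\delta_{kl},\qquad\{\theta,I\}=2 .$$

(3) *The Liouville 1-form is*
$$\Omega=\operatorname{Re}\sum_{k=1}^m\frac{w_k\,dz_k}{\varphi(z_k)}+I\,d\chi+\frac{J\,d\psi}{\varphi_{n+1}} .$$

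*Proof.* (1) The involution $L^\dagger=e_2Le_2$ changes the sign of $L^2$, the second component. It preserves $T_P$, fixes $L_P$, and reverses the flows (1.3). So it acts as $t\mapsto-t$.

A polynomial $s$ lies in $M(L,-L)$ exactly when $g=se_2^{-1}$ lies in $M(L,L^\dagger)$. The two have the same pair $(B,W)$. The leading coefficient of $g$ is $1$ for even $n$, and $\exp(\theta e_3/2)$ for odd $n$. By Proposition 4, the data of $(L,L_0)=(t,-t)$ equal those of $(2t,0)$. Finally, doubling is a $2^n$-sheeted covering of the torus.

(2), (3) Let $\varphi$ have $n+1$ simple real zeros. The antipodal map reverses the area form of a sphere, so $\omega(-L)=-\omega(L)$. With $\xi=r^{-1}dr$ we have
$$u^{-1}du=r\,(e_2^{-1}\xi e_2-\xi)\,r^{-1}.$$
Therefore
$$\langle-\rho\nu,u^{-1}du\rangle=2\rho\langle e_3,\xi\rangle=\rho\,d\chi+J\,d\psi .$$
Proposition 2 gives $2\omega=2\,d\Omega$. The passage to arbitrary $\varphi$ is by linearity, as in Theorem 1. The flow of $I$ rotates $s$ about $\nu$, so for odd $n$ it preserves $B,W$ and shifts $\chi$ at unit speed. ∎

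**Example.** Let $L=ze_1+(z-1)e_2+z^2e_3$, so that $P=z^4+2z^2-2z+1$. Then
$$s=e_1+ze_2-e_3,\qquad B=z^2+2,\qquad W=z+1 ,$$
and indeed $W^2+P=(z^2+2)(z^2+1)$. The separation variables are $z_1=i\sqrt2$, $w_1=1+i\sqrt2$ and their conjugates.

**Remark 3.** For even $P$, the involution $\Theta$ permutes the flows and fixes $L_P$. So $T_P^\Theta$ is a closed subgroup of $T_P$, and doubling is a local diffeomorphism of it. By Theorems 2 and 3, the rational variables are defined on a dense open subset of each of its components, with $B$ even and $W$ odd. They separate the MKdV and sin-Gordon systems, with the brackets of Theorem 2 multiplied by 2.

## 6. The number of sheets of a rational separation

Let $\deg\varphi\le n$. This includes the NLS equation, the Gaudin magnet in an external field, and the model of [10].

We use one known fact: for $P$ with simple zeros, the complexified level set $T_P^{\mathbb C}$ is irreducible. Indeed, the components $L^3+iL^1$ and $L^2$ identify it birationally with the $n$-th symmetric power of the spectral curve; see [2] and [1, Section 4]. The real torus is Zariski dense in it.

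Consider any real polynomial $F(z,w;h)$ that defines an irreducible complex curve $C_h$ for generic $h$. A *rational real separation* is a rational map $\Phi$ on $\mathcal O$, defined over $\mathbb R$, that maps the generic complex level set dominantly to $\operatorname{Sym}^{2m}C_h$. For odd $n$, the target is multiplied by the complexified circle $\cos^2\theta+\sin^2\theta=1$. The source and the target both have dimension $n$, so this map has a finite degree $D$.

**Theorem 4.**

(1) *For every rational real separation, on any family of curves, $D$ is even. In particular, no real separation is birational.*

(2) *Suppose that $C_h$ is the spectral curve, and that the brackets of $z_k,w_k,\theta,I$ are those of Theorem 1 multiplied by a constant $\kappa$. Then $\kappa$ is an integer with $|\kappa|\ge2$, and $\Phi$ has $|\kappa|^n\ge2^n$ sheets on a generic real torus. Theorem 3 attains this bound.*

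*Proof.* (1) The real $h$ for which $P=P_c+\varphi h$ takes a negative value on $\mathbb R$ form a nonempty open set. Choose a generic such $h$. Then the complex level set has no real points.

The pairs $(p,\bar p)$ are Zariski dense in $C_h\times C_h$. So the real points of the target are Zariski dense, and we can choose one with exactly $D$ preimages. Complex conjugation permutes these preimages without fixed points. Hence $D$ is even.

(2) Fix a generic $h$ with $T_P$ a regular real torus. Let $\Psi$ be the reconstruction map of Theorem 1(1). For fixed $P$ it is rational in $B,W,\cos\theta,\sin\theta$.

A generic value of $\Phi$ on $T_P$ is a conjugation-invariant set of points with distinct $z_k$. No $z_k$ is real, since $\Gamma$ has no real points. Thus $\Psi\circ\Phi$ is a rational map of $T_P$ to itself.

The relations $w_k^2+P(z_k)=0$, together with $I=\mathrm{const}+h_{n-1}/(2\rho)$ for odd $n$, express $h$ through the separation variables. They do so in the same way for $\Phi$ and for Theorem 1. So in the variables of $\Phi$, the Hamiltonian vector fields are $\kappa$ times those in the variables of Theorem 1. It follows that $\kappa$ is real, and that on a small open set
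$$\Psi\circ\Phi(t)=\kappa t+c .$$

The coefficients of the Lax matrices on both sides are real-meromorphic functions of $t\in\mathbb R^n$. So the identity holds everywhere. The left side is $\Lambda$-periodic, which gives $\kappa\Lambda\subset\Lambda$. Thus $\kappa$ is an integer. It is nonzero because $\Phi$ is dominant, and the number of sheets is $|\kappa|^n$.

Suppose that $\kappa=\pm1$. The map $t\mapsto-t$ is $L\mapsto L^\dagger$, so it is rational. Translation by a point $c'\in U\cap T_P$ is also rational: by Proposition 4, it is given by (2.2) with $L_0$ the moving point and $B,W,u$ the fixed data of $c'$. Since $U\cap T_P$ is open and dense, every translation is a composition of two such maps.

Hence $\Phi$ has a rational left inverse on $T_P$, and therefore on $T_P^{\mathbb C}$. This gives $D=1$, which contradicts (1). ∎

To summarize, the variables of [1] are birational but not real, and by Theorem 4 this cannot be corrected by another birational choice. One can either keep rationality and accept $2^n$ sheets, as in Theorem 3, or factorize $P$ and obtain one-to-one real coordinates, as in Theorems 1 and 2.
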